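\documentclass[11pt,oneside]{article}
\usepackage{amsthm, amsmath, amssymb, hyperref}
\allowdisplaybreaks

\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]

\title{Stability in stochastic hypergraph matching: a short proof of the criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nguyen and Bu\v{s}i\'{c} characterised the stabilisable matching models on hypergraphs by three equivalent criteria. They also showed that nothing is lost by committing each item to a hyperedge when it arrives. Their proof passes through randomised comparison policies and reassignments. An independent proof of one of the criteria, by Mathieu, uses a virtual queueing system.

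We give a short, self-contained proof which needs none of these constructions. It rests on one observation: the scores of the assignments chosen by MaxWeight always form a vector in the polar cone of the hyperedges. The inequality on this cone which is necessary for stability is therefore also the negative drift of the policy. We prove stability in the original strong sense, namely that the buffer empties in finite expected time. We also show that, with singleton hyperedges, this can fail for the exact one-step version of MaxWeight.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

In a stochastic matching model, items of finitely many classes arrive at random, and may leave only in prescribed groups. The groups are the hyperedges of a hypergraph $G$, and a policy chooses which of them to form, and when. Organ exchange with three or more parties and assembly of products from parts are standard examples. The first question about such a model is whether, for given arrival rates $\mu$, some policy keeps it stable.

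Nguyen and Bu\v{s}i\'{c} \cite[Theorems 3.1, 4.1 and 5.1]{NB1} answered it with three equivalent criteria, recalled below as Conditions \eqref{eq:onlcond}, \eqref{eq:gencond} and \eqref{eq:inccond}. The last one asks that the incidence matrix $A$ be surjective and that $A\lambda=\mu$ have a positive solution. Their theorem further provides a maximally stable policy, called $L_+$-MaxWeight, which does not know $\mu$ and which fixes the hyperedge of each item on arrival. The purpose of this article is to prove this theorem by a simpler argument.

\subsection{Difficulties}

A proof has three things to do. It must rule out all policies when the criteria fail. It must find a policy with negative drift when they hold. Finally, it must show that this policy can empty the buffer, since negative drift only brings the buffer back to a finite set.

In \cite{NB1}, the first step is done by a separation argument in the space of assignment rates, and then repeated for general policies, which are represented through reassignments. The second step compares MaxWeight with a randomised policy, built from $\mu$ for each possible support of the buffer. The third step is not discussed. A perturbation argument and the conservation equation then lead to Condition \eqref{eq:inccond}.

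In Mathieu's proof \cite{Mathieu}, necessity is direct, but the stabilising policy maintains signed virtual queues and a backlog of planned matchings. The drift is that of the virtual system, and the accessibility of the empty state needs a particular tie-breaking rule and a separate argument \cite[Appendix A]{Mathieu}.

\subsection{Contributions and organisation}

We work with the cone $\cC$ of vertex weights whose sum over each hyperedge is non-positive. MaxWeight gives a score to every pair $(v,e)$ with $v\in e$, and sends a class-$v$ item to a hyperedge with the lowest score $m_v$. The scores within a hyperedge add up to zero, so $m\in\cC$. Up to a bounded term, the drift of the policy is $\langle m,\mu\rangle$. It thus suffices to know that $\langle\,\cdot\,,\mu\rangle$ is negative on $\cC\setminus\{0\}$, and this is exactly what the proof of necessity gives.

\begin{itemize}
\item In Section \ref{sec:dual}, we turn this into a proof that the latter property, Condition \eqref{eq:dualcond}, is necessary for all policies and sufficient for $L_+$-MaxWeight (Theorem \ref{thm:dual}). This section contains the whole probabilistic part of the proof. It involves no process other than the buffer, and allows any tie-breaking rule.

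\item In Section \ref{sec:equivalence}, three short algebraic lemmata show that Conditions \eqref{eq:onlcond}--\eqref{eq:dualcond} are equivalent. This completes the proof of the main theorem (Theorem \ref{thm:main}). The only result quoted is Farkas' lemma.

\item $L_+$-MaxWeight is described only in words in \cite{NB1}, as minimising a function $L_+$ at each step. We define it through the gradient of $L_+$, as is usual for generalised MaxWeight policies \cite{Meyn}. In Section \ref{sec:onestep}, we treat the exact one-step minimiser as well. It is maximally stable if no hyperedge is a singleton. Otherwise it still returns to a finite set, but an example shows that it may never empty the buffer.

\item In Section \ref{sec:graphs}, we recover the equivalence with \texttt{NCOND} for graphs.
\end{itemize}

Section \ref{sec:prelim} contains the definitions, and Section \ref{sec:conclusion} some closing remarks.

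\subsection{Literature review}

\subsubsection{Stability criteria}

For graphs, stability was characterised by Bu\v{s}i\'{c}, Gupta, and Mairesse \cite{BGM} in the bipartite model, and by Mairesse and Moyal \cite{MM} in general. Comte et al.\ \cite{Comte} restated the criterion with the incidence matrix. The question for hypergraphs was raised by Rahme and Moyal \cite{RM}, and settled independently in \cite{NB1} and \cite{Mathieu}. Mathieu also allows multiplicities and clairvoyant policies, and the sequels \cite{NB2,NB3} add weights, batches and reneging. We stay within the model of \cite{NB1}.

Condition \eqref{eq:dualcond} is not new. It appears in \cite[Theorem 3.1(ii)]{Mathieu}, and its equivalence with \eqref{eq:inccond} is standard convex duality \cite[Lemma 3.3]{Mathieu}. Our proof of necessity compares a linear function of the buffer with a random walk, as in \cite{MM} and \cite{Mathieu}, and ends with a stopping argument in the spirit of \cite[Lemma 3.1]{NB1}. The construction in Lemma \ref{lem:inc-onl} is that of \cite[Lemma 5.2]{NB1}.

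\subsubsection{Online assignment and MaxWeight}

Gupta \cite{Gupta} assigned items to hyperedges on arrival so as to minimise a sum of squares. The function $L_+$, and its invariance under matchings, come from \cite{NB1}. MaxWeight is due to Tassiulas and Ephremides \cite{TE}, and its version for the gradient of a general function to Meyn \cite{Meyn}. The virtual system used by Mathieu is that of Nazari and Stolyar \cite{NS}. Lemma \ref{lem:foster} is a form of Foster's argument \cite{Foster}.

To our knowledge, the new steps are the derivation of the drift from $m\in\cC$ (Lemma \ref{lem:drift}), the results on emptying the buffer (Lemma \ref{lem:clear} and Section \ref{sec:onestep}), and the direct passage from \eqref{eq:gencond} to \eqref{eq:dualcond} (Lemma \ref{lem:gen-dual}).

\section{Preliminaries}
\label{sec:prelim}

\subsection{Matching models}

Let $G=(V,E)$ be a finite hypergraph with non-empty hyperedges, and let $\mu$ be a probability distribution on $V$ with $\mu_v>0$ for all $v$. We assume that each vertex lies in some hyperedge; otherwise stability and all the conditions below fail trivially. The incidence matrix is $A\in\{0,1\}^{V\times E}$. We also write $G$ for the set of pairs $(v,e)$ with $v\in e\in E$, and for $x\in\R^G$ we put $x_e=\sum_{v\in e}x_{v,e}$.

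The buffer $Z(t)\in\N^V$ counts the waiting items of each class, and $Z(0)$ is fixed but arbitrary. At each time $t\geq1$, one item arrives, of class $a_t$ with law $\mu$. The policy then realises any number of matchings that the buffer allows, where a matching of type $e$ removes one item of each class $v\in e$.

Policies may be randomised and may use the whole past. Formally, we only need a filtration $(\cH_t)$, the history, such that the arrivals and decisions up to time $t$ are $\cH_t$-measurable and $a_{t+1}$ is independent of $\cH_t$.

\begin{definition}
Let $\tau_T=\min\{t\geq0\mid Z(T+t)=0\}$. A policy stabilises $(G,\mu)$ if $\E[\tau_T\mid\cH_T]<\infty$ almost surely, for every $T\geq0$. The model is stabilisable if such a policy exists. A policy is maximally stable if it stabilises $(G,\mu)$ whenever this model is stabilisable.
\end{definition}

\subsection{Online assignment policies}

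An \emph{online assignment policy} attaches each arriving item, once and for all, to a hyperedge containing its class. The initial items are attached arbitrarily. A matching of type $e$ is realised as soon as the items attached to $e$ allow it. Let $X_{v,e}(t)$ be the number of waiting class-$v$ items attached to $e$. Then $Z_v(t)=\sum_{e\ni v}X_{v,e}(t)$, and $X(t)$ belongs to the set of \emph{states}
\[
S=\Big\{c\in\N^G \;\Big|\; \min_{v\in e}c_{v,e}=0\text{ for all }e\in E\Big\}.
\]
We call such a policy a \emph{rule} if the chosen hyperedge is a fixed function of the current state and the arriving class. A rule is deterministic, stationary and size-based, and makes $X$ a Markov chain.

\subsection{The three criteria}

A \emph{support} is a set $U\subseteq G$ such that $U_e=\{v\mid(v,e)\in U\}$ differs from $e$ for every $e\in E$. An \emph{assignment rate} is a vector $\nu\in\R^G_{\geq0}$ with $\sum_{e\ni v}\nu_{v,e}=\mu_v$ for all $v$. A \emph{reassignment rate} adapted to $U$ is a family of numbers $\gamma_{v,e,f}\geq0$, for $e,f\in E$ and $v\in e\cap f$, which vanish when $(v,e)\notin U$. Its net flow is
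\[
\Gamma_{v,e}=\sum_{f\ni v}(\gamma_{v,f,e}-\gamma_{v,e,f}).
\]
The criteria of \cite{NB1}, with their original numbers, are the following.
\begin{equation}
\label{eq:onlcond}
\parbox{.82\textwidth}{Every support $U$ admits an assignment rate $\nu$ with $\nu_{v,e}<\nu_e/|e|$ for all $(v,e)\in U$.}
\end{equation}
\begin{equation}
\label{eq:gencond}
\parbox{.82\textwidth}{Every support $U$ admits an assignment rate $\nu$, an adapted reassignment rate $\gamma$, and $\alpha\in[0,1]$, such that $x=\alpha\nu+(1-\alpha)\Gamma$ satisfies $x_{v,e}<x_e/|e|$ for all $(v,e)\in U$.}
\end{equation}
\begin{equation}
\label{eq:inccond}
\parbox{.82\textwidth}{$A$ is surjective, and $A\lambda=\mu$ for some $\lambda\in\R^E_{>0}$.}
\end{equation}

\begin{remark}
In \cite{NB1}, reassignment rates are also normalised. This makes no difference here: we establish \eqref{eq:gencond} with $\alpha=1$, where $\gamma$ plays no role, and we use it without any assumption on the size of $\gamma$.
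\end{remark}

\section{The polar cone and a fourth stability criterion}
\label{sec:dual}

\subsection{The polar cone}

Let
\[
\cC=\Big\{w\in\R^V \;\Big|\; \sum_{v\in e}w_v\leq0\text{ for all }e\in E\Big\}.
\]
These are the weights for which no matching decreases $\langle w,Z\rangle$. If the buffer is to return to zero, the arrivals have to decrease this quantity, which suggests the condition
\begin{equation}
\label{eq:dualcond}
\langle w,\mu\rangle<0\quad\text{for all }w\in\cC\setminus\{0\}.
\end{equation}
The set $\{w\in\cC\mid\|w\|_\infty=1\}$ is compact. Hence, under \eqref{eq:dualcond}, there is $\delta>0$ such that
\begin{equation}
\label{eq:delta}
\langle w,\mu\rangle\leq-\delta\|w\|_\infty\quad\text{for all }w\in\cC.
\end{equation}

\subsection{Necessary condition for stability}

\begin{lemma}
\label{lem:necessity}
If some policy stabilises $(G,\mu)$, then \eqref{eq:dualcond} holds.
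\end{lemma}
\begin{proof}
Suppose that $w\in\cC\setminus\{0\}$ has $\langle w,\mu\rangle\geq0$. Matchings do not decrease $\langle w,Z\rangle$, so for $s\leq t$,
\[
\langle w,Z(t)\rangle\geq\langle w,Z(s)\rangle+w_{a_{s+1}}+\dots+w_{a_t}.
\]
As $\mu$ is positive, $w_v>0$ for some $v$. Take $T$ with $\langle w,Z(0)\rangle+Tw_v>0$, and let $B\in\cH_T$ be the event that the first $T$ arrivals are all of class $v$. It has positive probability, and $\langle w,Z(T)\rangle>0$ on $B$. Since $Z(T+\tau_T)=0$, the sum
\[
R=\sum_{i\geq1}w_{a_{T+i}}\mathbf{1}_{\{\tau_T\geq i\}}
\]
is negative on $B$. On the other hand, $\{\tau_T\geq i\}\in\cH_{T+i-1}$, and $\E[\tau_T\mid\cH_T]<\infty$ allows us to take expectations term by term. This gives Wald's identity
\[
\E[R\mid\cH_T]=\langle w,\mu\rangle\,\E[\tau_T\mid\cH_T]\geq0,
\]
a contradiction.
\end{proof}

\subsection{Condition \eqref{eq:dualcond} is sufficient}

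Consider the function
\[
L_+(c)=\frac12\sum_{e\in E}\ \sum_{\{u,v\}\subseteq e}(c_{u,e}-c_{v,e})^2,
\]
and call its partial derivatives
\[
g_{v,e}=\sum_{u\in e}(c_{v,e}-c_{u,e})=|e|\,c_{v,e}-c_e
\]
the \emph{scores} of the state $c$. Matchings change neither $L_+$ nor the scores. Assigning a class-$v$ item to $e$ changes $L_+$ by
\begin{equation}
\label{eq:increment}
g_{v,e}+\frac{|e|-1}{2}.
\end{equation}

\begin{definition}
\label{def:maxweight}
$L_+$-MaxWeight is any rule which assigns a class-$v$ item to a hyperedge attaining $m_v=\min_{e\ni v}g_{v,e}$.
\end{definition}

For a function $F$ on $S$, we write $\E_c[\Delta F]$ for the expected change of $F(X)$ in one step from the state $c$. The next lemma is the key step.

\begin{lemma}
\label{lem:drift}
Under \eqref{eq:dualcond}, $L_+$-MaxWeight satisfies
\begin{equation}
\label{eq:drift}
\E_c[\Delta L_+]\leq\frac{|V|}{2}-\delta\|c\|_\infty\quad\text{for all }c\in S.
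\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:increment}, we have $\E_c[\Delta L_+]\leq|V|/2+\langle m,\mu\rangle$. For every hyperedge $e$,
\[
\sum_{v\in e}m_v\leq\sum_{v\in e}g_{v,e}=0.
\]
So $m\in\cC$, and $\langle m,\mu\rangle\leq-\delta\|m\|_\infty$ by \eqref{eq:delta}. Finally, every $e$ contains a vertex $v$ with $c_{v,e}=0$, for which $m_v\leq g_{v,e}=-c_e$. Hence $\|m\|_\infty\geq\|c\|_\infty$.
\end{proof}

We say that a rule \emph{can clear} a state if some finite sequence of arrivals leads from this state to $0$.

\begin{lemma}
\label{lem:clear}
$L_+$-MaxWeight can clear every state.
\end{lemma}
\begin{proof}
Let
\[
D_e=\sum_{v\in e}\Big(\max_{u\in e}c_{u,e}-c_{v,e}\Big)\in\N
\]
be the number of items which $e$ lacks. Matchings do not change it. If $g_{v,e}<0$, then $c_{v,e}$ is below the maximum, so assigning a class-$v$ item to $e$ lowers $D_e$ by one.

If $c\neq0$, then $c_e>0$ for some $e$, and a vertex $v\in e$ with $c_{v,e}=0$ has $m_v\leq-c_e<0$. An arrival of class $v$ is thus assigned with a negative score, and lowers $\sum_{f\in E}D_f$ by one. This can be repeated only finitely many times, so it ends at the state $0$.
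\end{proof}

These two properties give stability, once a bounded term is added to $L_+$.

\begin{lemma}
\label{lem:foster}
Suppose that a rule satisfies \eqref{eq:drift} for some $\delta>0$, and can clear every state. Then there is a constant $K$ such that $\E[\tau_T\mid\cH_T]\leq L_+(X(T))+K$ for all $T$.
\end{lemma}
\begin{proof}
Let $n(c)$ be the least number of arrivals leading from $c$ to $0$, and let $\rho=\frac12\min_v\mu_v$. From $c\neq0$, the next arrival lowers $n$ by one with probability at least $2\rho$. Therefore
\[
\E_c[\Delta\rho^{n}]\geq2\rho\cdot\rho^{n(c)-1}-\rho^{n(c)}=\rho^{n(c)}.
\]
For $K\geq0$, the function $W=L_++K(1-\rho^{n})$ is non-negative, and
\[
\E_c[\Delta W]\leq\frac{|V|}{2}-\delta\|c\|_\infty-K\rho^{n(c)}\quad\text{for }c\neq0.
\]
Only finitely many states have $|V|/2-\delta\|c\|_\infty>-1$. For $K$ large, the right-hand side is thus at most $-1$ for all $c\neq0$. Summing over the first $\min(\tau_T,t)$ steps after time $T$ gives $\E[\min(\tau_T,t)\mid\cH_T]\leq W(X(T))$, and we let $t\to\infty$.
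\end{proof}

In particular, the chain $X$ reaches $0$ from every state, and returns to $0$, in finite expected time. It is thus positive recurrent on its only closed class. Lemmata \ref{lem:necessity}--\ref{lem:foster} give the following.

\begin{theorem}
\label{thm:dual}
The model $(G,\mu)$ is stabilisable if and only if \eqref{eq:dualcond} holds. In that case, $L_+$-MaxWeight stabilises it from every initial buffer.
\end{theorem}

\section{Equivalence of the four criteria}
\label{sec:equivalence}

We now prove the cycle of implications $\eqref{eq:dualcond}\Rightarrow\eqref{eq:inccond}\Rightarrow\eqref{eq:onlcond}\Rightarrow\eqref{eq:gencond}\Rightarrow\eqref{eq:dualcond}$. The third one is immediate, by taking $\alpha=1$. For the first, we use Farkas' lemma: a vector $b\in\R^V$ is of the form $A\lambda$ with $\lambda\in\R^E_{\geq0}$ if and only if $\langle w,b\rangle\leq0$ for all $w\in\cC$.

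\begin{lemma}
\label{lem:dual-inc}
Condition \eqref{eq:inccond} follows from Condition \eqref{eq:dualcond}.
\end{lemma}
\begin{proof}
By \eqref{eq:delta} and Farkas' lemma, every $b$ with $\|b-\mu\|_1\leq\delta$ lies in $A\R^E_{\geq0}$. The image of $A$ thus contains a ball, so $A$ is surjective. Taking $b=\mu-\varepsilon A\mathbf{1}$ with $\varepsilon>0$ small gives $\lambda'\geq0$ such that $A(\lambda'+\varepsilon\mathbf{1})=\mu$.
\end{proof}

\begin{lemma}
\label{lem:inc-onl}
Condition \eqref{eq:onlcond} follows from Condition \eqref{eq:inccond}.
\end{lemma}
\begin{proof}
Let $U$ be a support. By surjectivity, there is $\xi\in\R^E$ with $(A\xi)_v=\sum_{e\ni v}\mathbf{1}_U(v,e)$ for all $v$. Put
\[
\nu_{v,e}=\lambda_e+\varepsilon\big(\xi_e-\mathbf{1}_U(v,e)\big).
\]
Then $\sum_{e\ni v}\nu_{v,e}=\mu_v$, and $\nu\geq0$ for small $\varepsilon>0$ because $\lambda$ is positive. For $(v,e)\in U$, we have $\nu_e/|e|-\nu_{v,e}=\varepsilon(1-|U_e|/|e|)>0$.
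\end{proof}

\begin{lemma}
\label{lem:gen-dual}
Condition \eqref{eq:dualcond} follows from Condition \eqref{eq:gencond}.
\end{lemma}
\begin{proof}
Let $w\in\cC\setminus\{0\}$. We may assume that $w$ has a positive coordinate, since otherwise $\langle w,\mu\rangle<0$ is clear.

In each hyperedge $e$, we raise the lowest weights to a common level until the total is zero. Precisely, the continuous function $\ell\mapsto\sum_{v\in e}\max(w_v,\ell)$ is non-positive at $\ell=\min_{v\in e}w_v\leq0$ and non-negative at $\ell=0$. Let $\ell_e\in[\min_{v\in e}w_v,0]$ be a zero of it, and put
\[
\tilde w_{v,e}=\max(w_v,\ell_e),\qquad U=\{(v,e)\in G\mid w_v>\ell_e\}.
\]
The set $U$ is a support because $\ell_e\geq\min_{v\in e}w_v$. It is non-empty because $\ell_e\leq0$ and some $w_v$ is positive.

Take $x=\alpha\nu+(1-\alpha)\Gamma$ as given by \eqref{eq:gencond} for $U$. The net flows of each class add up to zero, so $\sum_{e\ni v}x_{v,e}=\alpha\mu_v$. No flow leaves a pair outside $U$, so $x_{v,e}\geq0$ there, while $\tilde w_{v,e}=w_v$ on $U$. Hence
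\begin{align*}
\alpha\langle w,\mu\rangle=\sum_{(v,e)\in G}w_vx_{v,e}
&\leq\sum_{(v,e)\in G}\tilde w_{v,e}\,x_{v,e}\\
&=\sum_{(v,e)\in G}(\tilde w_{v,e}-\ell_e)\Big(x_{v,e}-\frac{x_e}{|e|}\Big).
\end{align*}
The last equality holds because both $\tilde w_{v,e}$ and $x_{v,e}-x_e/|e|$ sum to zero over $v\in e$. In the last sum, the terms in $U$ are negative and the others vanish. So $\alpha\langle w,\mu\rangle<0$, and thus $\langle w,\mu\rangle<0$.
\end{proof}

With Theorem \ref{thm:dual}, this proves the main theorem.

\begin{theorem}
\label{thm:main}
For a matching model $(G,\mu)$ with any initial buffer, each of Conditions \eqref{eq:onlcond}, \eqref{eq:gencond}, \eqref{eq:inccond} and \eqref{eq:dualcond} is equivalent to each of the following:
\begin{itemize}
\item some policy stabilises $(G,\mu)$;
\item some online assignment policy stabilises $(G,\mu)$;
\item $L_+$-MaxWeight, with any tie-breaking rule, stabilises $(G,\mu)$.
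\end{itemize}
In particular, there is a maximally stable online assignment policy which is deterministic, stationary, size-based, and independent of $\mu$.
\end{theorem}

\section{Gradient rule versus one-step rule}
\label{sec:onestep}

Taken literally, the description of $L_+$-MaxWeight in \cite{NB1} asks to minimise the exact increment \eqref{eq:increment} rather than the score. We call this the \emph{one-step rule}. It agrees with Definition \ref{def:maxweight} when all hyperedges have the same size. This section, which is not needed for Theorem \ref{thm:main}, deals with the general case.

From a given state and for a given arrival, the one-step rule leads to a value of $L_+$ no larger than that of Definition \ref{def:maxweight}. Under \eqref{eq:dualcond}, it therefore satisfies \eqref{eq:drift} as well. Only the clearing of the buffer is in question.

\begin{proposition}
\label{prop:onestep}
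If $|e|\geq2$ for all $e\in E$, then the one-step rule is maximally stable.
\end{proposition}
\begin{proof}
By Lemmata \ref{lem:necessity} and \ref{lem:foster}, it remains to show that the rule can clear every state. With $D_e$ as in Lemma \ref{lem:clear}, let $d_k=\sum_{|e|=k}D_e$. The lexicographic order on vectors of non-negative integers has no infinite decreasing sequence. It thus suffices to lower $(d_{|V|},\dots,d_2)$ in this order from any state $c\neq0$.

Choose $(v,e)$ with $g_{v,e}<0$, and let class-$v$ items arrive until one is assigned to a hyperedge $f$ with $|f|\geq|e|$. This does happen. Indeed, an item assigned to a smaller hyperedge $h$ raises $g_{v,h}$ by $|h|-1\geq1$ and leaves the other scores of $v$ unchanged, so $h$ can be preferred to $e$ only finitely many times.

When $f$ is chosen, its increment \eqref{eq:increment} is at most that of $e$. As $|f|\geq|e|$, this gives $g_{v,f}\leq g_{v,e}<0$. All the earlier items went to hyperedges smaller than $f$. So $d_{|f|}$ has dropped by one, and no $d_k$ with $k>|f|$ has changed.
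\end{proof}

The assumption on the sizes cannot be removed.

\begin{proposition}
\label{prop:example}
There is a stabilisable model which the one-step rule does not stabilise.
\end{proposition}
\begin{proof}
Let $V=\{1,2,3,4\}$, $E=\{V,\{2\},\{3\},\{4\}\}$ and $\mu=\frac17(1,2,2,2)$. The matrix $A$ is invertible and $\mu=\frac17A\mathbf{1}$, so \eqref{eq:inccond} holds.

Start from the empty buffer, and write $x_v=X_{v,V}$. An assignment to a singleton has increment $0$, and an assignment to the empty hyperedge $V$ has increment $3/2$. So the buffer stays empty until the first class-$1$ item arrives, and then $x_1>\max(x_2,x_3,x_4)$.

Matchings preserve this inequality. It could only be broken by assigning to $V$ an item of a class $v\neq1$ with $x_v=x_1-1$. But then $g_{v,V}=\sum_u(x_v-x_u)\geq-1$, so the increment is at least $1/2$, and the rule chooses $\{v\}$ instead. Hence $x_1\geq1$ forever.
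\end{proof}

\begin{remark}
A variant which may also reassign waiting items is mentioned in \cite[Remark 4.2]{NB1}. Adding to the one-step rule any reassignments which do not increase $L_+$ preserves \eqref{eq:drift}. Summing this inequality as in Lemma \ref{lem:foster}, we see that under \eqref{eq:dualcond}, on every hypergraph, all these policies enter the finite set $\{c\mid\delta\|c\|_\infty\leq|V|/2+1\}$ within expected time $L_+(X(T))$ after any time $T$.

This is what the drift argument of \cite{NB1} establishes, and it is the notion of stability adopted in \cite{NB2}. It cannot be strengthened to emptying in general: in Proposition \ref{prop:example}, reassignments can only lower $x_2$, $x_3$ and $x_4$.
\end{remark}

\section{\texttt{NCOND} versus Condition \eqref{eq:dualcond}}
\label{sec:graphs}

For a graph, the condition \texttt{NCOND} of \cite{MM} states that $\mu(I)<\mu(N(I))$ for every non-empty independent set $I$, where $N(I)$ is the set of neighbours of $I$. It is compared with \eqref{eq:onlcond} in \cite[Section 6]{NB1} by a flow argument. The comparison with \eqref{eq:dualcond} only needs level sets. The first half of the proof below is also in \cite[Section 3.4]{Mathieu}.

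\begin{lemma}
A model on a graph satisfies \eqref{eq:dualcond} exactly when it satisfies \texttt{NCOND}.
\end{lemma}
\begin{proof}
For a non-empty independent set $I$, the vector $\mathbf{1}_I-\mathbf{1}_{N(I)}$ lies in $\cC\setminus\{0\}$. So \eqref{eq:dualcond} implies \texttt{NCOND}.

Conversely, assume \texttt{NCOND} and let $w\in\cC\setminus\{0\}$. For $0<s<\|w\|_\infty$, the sets $I_s=\{v\mid w_v>s\}$ and $J_s=\{v\mid w_v<-s\}$ are not both empty. Since $w_u+w_v\leq0$ on every edge, $I_s$ is independent and $N(I_s)\subseteq J_s$. Hence $\mu(I_s)<\mu(J_s)$, and
\[
\langle w,\mu\rangle=\int_0^{\|w\|_\infty}\big(\mu(I_s)-\mu(J_s)\big)\,ds<0.\qedhere
\]
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Both directions of the stability theorem come from the cone $\cC$. If some non-zero $w\in\cC$ has $\langle w,\mu\rangle\geq0$, then no policy is stable. If there is none, then MaxWeight has negative drift, because its own scores form a vector of $\cC$. Supports, assignment rates and reassignments are needed to state Conditions \eqref{eq:onlcond} and \eqref{eq:gencond}, but not to analyse any policy.

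The constant $K$ in Lemma \ref{lem:foster} is crude, as it amounts to waiting for one prescribed sequence of arrivals. It would be interesting to know the right order of the emptying time in terms of $\delta$ and $G$.

\begin{thebibliography}{99}

\bibitem{NB1}
D.~D. Nguyen and A.~Bu\v{s}i\'{c}, ``Stability in stochastic hypergraph matching I: necessary and sufficient criteria,'' arXiv:2607.23778, 2026.

\bibitem{Mathieu}
F.~Mathieu, ``Online stochastic matchings: stability on hypergraphs,'' arXiv:2607.18935, 2026.

\bibitem{Meyn}
S.~Meyn, ``Stability and asymptotic optimality of generalized MaxWeight policies,'' \emph{SIAM Journal on Control and Optimization}, vol.~47, no.~6, pp.~3259--3294, 2009.

\bibitem{BGM}
A.~Bu\v{s}i\'{c}, V.~Gupta, and J.~Mairesse, ``Stability of the bipartite matching model,'' \emph{Advances in Applied Probability}, vol.~45, no.~2, pp.~351--378, 2013.

\bibitem{MM}
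J.~Mairesse and P.~Moyal, ``Stability of the stochastic matching model,'' \emph{Journal of Applied Probability}, vol.~53, no.~4, pp.~1064--1077, 2016.

\bibitem{Comte}
C.~Comte, F.~Mathieu, S.~M. Varma, and A.~Bu\v{s}i\'{c}, ``Online stochastic matching: a polytope perspective,'' arXiv:2112.14457, 2021.

\bibitem{RM}
Y.~Rahme and P.~Moyal, ``A stochastic matching model on hypergraphs,'' \emph{Advances in Applied Probability}, vol.~53, no.~4, pp.~951--980, 2021.

\bibitem{NB2}
D.~D. Nguyen and A.~Bu\v{s}i\'{c}, ``Stability in stochastic hypergraph matching II: weights, batch arrivals, and continuous time,'' arXiv:2607.26894, 2026.

\bibitem{NB3}
D.~D. Nguyen and A.~Bu\v{s}i\'{c}, ``Stability in stochastic hypergraph matching III: general reneging,'' arXiv:2609.15532, 2026.

\bibitem{Gupta}
V.~Gupta, ``Greedy algorithm for multiway matching with bounded regret,'' \emph{Operations Research}, vol.~72, no.~3, 2024.

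\bibitem{TE}
L.~Tassiulas and A.~Ephremides, ``Stability properties of constrained queueing systems and scheduling policies for maximum throughput in multihop radio networks,'' \emph{IEEE Transactions on Automatic Control}, vol.~37, no.~12, pp.~1936--1948, 1992.

\bibitem{NS}
M.~Nazari and A.~L. Stolyar, ``Reward maximization in general dynamic matching systems,'' \emph{Queueing Systems}, vol.~91, no.~1--2, pp.~143--170, 2019.

\bibitem{Foster}
F.~G. Foster, ``On the stochastic matrices associated with certain queuing processes,'' \emph{Annals of Mathematical Statistics}, vol.~24, no.~3, pp.~355--360, 1953.

\end{thebibliography}
\end{document}
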